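\documentclass[aps,prd,nofootinbib,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TTO}{SU(3)_L\otimes U(1)_{\mathcal{X}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\threeS}{\mathbf{3^*}}

\begin{document}

\title{Diphoton resonances from gauge symmetry in general 3-3-1 models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The $\TTO$ gauge symmetry is known to supply, in a few specific models, the
vector-like fermions needed for a diphoton resonance. We determine what it
supplies for fermions in arbitrary representations. We give all anomaly-free
spectra in closed form, and show that the leading couplings of the
symmetry-breaking scalar to gluons and photons solve a matching problem
between highest weights. They do not depend on generic Yukawa couplings or on
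heavy messengers. The gluon coupling is that of exactly three quarks or of at
least six, and fermion and gauge loops cannot cancel in the photon coupling.
Without exotic charges, exactly 22 chiral spectra are asymptotically free. The
model of Boucenna, Morisi and Vicente has the smallest fermionic diphoton
amplitude among them. The best of those that need only triplet Yukawa
couplings has an amplitude eleven times larger, and gives a hundred times the
rate at equal masses and couplings.
\end{abstract}

\maketitle

\section{Introduction and motivations}
\label{sec:intro}

The diphoton excess near 750 GeV reported at the LHC in 2015~\cite{excess}
did not survive more data~\cite{ATLAS}. The channel remains one of the
cleanest in which to find a neutral scalar $X$, and the question raised by the
excess is still relevant: what fixes the particles that run in the loops?

In a simplified model they are chosen by hand. One adds vector-like (VL)
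fermions $\mathcal F$ with
\begin{equation}
-\mathcal L_{\rm pheno}=\Big(M_Q+\frac{c}{\sqrt2}X\Big)
\overline{\mathcal F}\mathcal F ,
\label{eq:pheno}
\end{equation}
and the diphoton amplitude is proportional to $cK/M_Q$, with $K=\sum N_cQ^2$.
Boucenna, Morisi and Vicente~\cite{BMV} showed that this structure follows
from the 3-3-1 gauge group~\cite{SVS,PPF}, whose multiplets must be completed
by new quarks. Their model has $K=2$ and needed $c\simeq4$--$5$ to fit the
excess. They also found that the scalar which breaks the symmetry could not be
the resonance. Other triplet models were studied in
Refs.~\cite{Cao,others}. They reach $K=6$ with ordinary electric charges, and
more with exotic ones. Ref.~\cite{Cao} applied the low-energy theorem and
noticed a strong cancellation between fermion and gauge loops.

These results concern particular spectra. The systematic lists of 3-3-1
models~\cite{Ponce,Diaz,Byakti,Benavides} use only singlets and triplets of
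$SU(3)_L$, although the flipped model~\cite{flipped} shows that larger
representations can work. Fonseca~\cite{Fonseca} wrote the requirement of
Standard Model (SM) chirality as a linear system and studied it by computer,
for this group among others, with representations of bounded size.

Here we remove the restriction on the representations. We solve the chirality
and anomaly conditions, compute the loop-induced couplings for every solution,
and find their extreme values when the charges are ordinary and the theory is
asymptotically free. To our knowledge the general solution, the coupling
formula and the resulting bounds are new. We make no such claim for the
individual spectra.

Several tools are borrowed. That symmetry can fix a fermion determinant is
familiar from abelian flavor models~\cite{FN,BR} and composite Higgs
models~\cite{Azatov}. The link between the order of a determinant and an
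assignment problem is classical~\cite{Murota}, and flows and matchings have
been used for mass matrices in Refs.~\cite{Constantin,Patel}. Our main task is
to find the right cost for a non-abelian symmetry and to prove that it is
attained.

Section~\ref{sec:model} classifies the models, Sec.~\ref{sec:lag} gives their
effective Lagrangian, and Sec.~\ref{sec:diphoton} draws the consequences for
the signal. The proofs are in the appendices.

\section{The models}
\label{sec:model}

The gauge group is $SU(3)_c\otimes\TTO$, with hypercharge
$Y=\beta T_8+\cX$. The sign of $\beta$ is a convention. We take $\beta>0$, and
leave out $\beta=0$, which has gauge bosons of charge $1/2$. The breaking to
the SM group is due to a triplet,
\begin{equation}
\Phi=\frac{1}{\sqrt2}\,(0,\,0,\,n+X)^T ,
\end{equation}
whose upper components have hypercharge $y=\sqrt3\beta/2$. Other triplets with
the same quantum numbers can be rotated so that they have no singlet vacuum
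expectation value (VEV). We neglect the electroweak VEV against $n$.

The algebra of $\TTO$ is $u(3)$, with $\Phi$ in the defining representation. A
multiplet is therefore labeled by a color representation and a highest weight
\begin{equation}
\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3),\qquad
\lambda_i-\lambda_j\in\mathbb Z .
\end{equation}
Its Dynkin labels are $(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$, its charge
is $\cX=2y|\lambda|/3$ with $|\lambda|=\sum_i\lambda_i$, and its conjugate is
$\lambda^*=(-\lambda_3,-\lambda_2,-\lambda_1)$. Likewise, a SM multiplet
$\rho$ is labeled by a color representation and a $u(2)$ weight
$\mu=(\mu_1,\mu_2)$, with isospin $(\mu_1-\mu_2)/2$ and $Y=y|\mu|$. By the
standard branching rule~\cite{GT}, $\lambda$ contains $\mu$, exactly once, if
and only if
\begin{equation}
\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\lambda_3
\label{eq:branch}
\end{equation}
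with integer differences.

Let $R$ be the representation of the left-handed fermions, and let
$\chi(R)=\operatorname{ch}R-\operatorname{ch}\bar R$ be its chiral character.
Deleting from $R$ all self-conjugate multiplets and conjugate pairs leaves its
\emph{chiral spectrum}, which is equivalent data to $\chi(R)$. We require that
$\chi(R)$ restrict to that of three SM families. We also assume that $R$
contains no pseudo-real SM multiplet, since such a multiplet has states of
charge $1/2$.

One anomaly-free solution $R_0$ is known for every
$\beta$~\cite{Diaz,flipped}. It has three lepton antitriplets, two quark
triplets, one quark antitriplet and their singlet partners. For $y=1/2$ it is
the spectrum of Ref.~\cite{BMV}. Let $x_i$ be the eigenvalues of a group
element acting on $\Phi$, and define
\begin{equation}
E=\prod_{i=1}^3\big(x_i^{1/2}-x_i^{-1/2}\big).
\end{equation}
Up to a phase, this is the K-theory Euler class of the triplet~\cite{Atiyah}.
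In App.~\ref{app:spectrum} we prove the following.

\medskip\noindent\textbf{Result 1.} \emph{The chiral spectra with three SM
families are exactly}
\begin{equation}
\chi(R)=\chi(R_0)+E\,S ,
\label{eq:class}
\end{equation}
\emph{where $S$ is any self-conjugate integer combination of characters of the
3-3-1 group. Different $S$ give different spectra. The $SU(3)_L^3$ anomaly
equals $\dim S$, and all local gauge and mixed gravitational anomalies vanish
if and only if $\dim S=0$.}

\medskip
Once the chirality is right, a single linear equation thus replaces all the
anomaly conditions.

\section{Phenomenological Lagrangian from $\TTO$}
\label{sec:lag}

We allow the most general gauge-invariant mass term,
\begin{equation}
-\mathcal L=\tfrac12\,\psi^T\mathcal M(\Phi,\Phi^\dagger)\,\psi+{\rm h.c.},
\end{equation}
with $\mathcal M$ a polynomial. It contains bare masses, Yukawa couplings and
higher operators. We denote by $\Lambda$ the scale of its dimensionful
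coefficients.

In the vacuum, $\mathcal M$ splits into blocks $M_\rho$. The rows of $M_\rho$
are the multiplets that contain $\rho$, and its columns are those that contain
$\bar\rho$. The block is rectangular if $\rho$ or $\bar\rho$ is a SM fermion.
Let $P_\rho(n)$ be the product of its singular values. The low-energy theorem
expresses the couplings of $X$ through $d\ln P_\rho/d\ln n$
(App.~\ref{app:width}).

To compute this derivative, form the two lists
\begin{equation}
A_\rho=\{\lambda_r: r\supset\rho\},\qquad
B_\rho=\{\lambda_s^*: s\supset\bar\rho\},
\end{equation}
where $r$ and $s$ run over the multiplets of $R$. Pair each member of the
shorter list with a different member of the longer one, and set
\begin{equation}
N_\rho=\min_{\rm pairings}\ \sum_{\rm pairs}d(\lambda_r,\lambda_s^*),
\label{eq:N}
\end{equation}
where $d(\lambda,\lambda')=\sum_i|\lambda_i-\lambda_i'|$. Our main result,
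proved in App.~\ref{app:masses}, is the following.

\medskip\noindent\textbf{Result 2.} \emph{For every $\mathcal M$, the product
$P_\rho$ vanishes at $n=0$ at least to order $N_\rho$. Allow all operators up
to any sufficiently high degree. Then, for coefficients outside a proper
algebraic subset, every $M_\rho$ has maximal rank and}
\begin{equation}
\frac{d\ln P_\rho}{d\ln n}=N_\rho+O(n^2/\Lambda^2).
\label{eq:main}
\end{equation}
\emph{The integers $N_\rho$ depend only on the chiral spectrum. For every
chiral spectrum, Eq.~\eqref{eq:main} is realized by a renormalizable theory
with VL messengers, in which $\Phi$ alone generates the heavy masses.}

\medskip
The cost $d$ is not a difference of abelian charges. For example, an octet and
a singlet with equal $\cX$ contain SM singlets with equal $Z'$ charge, but
they first mix at order $n^2$. If the optimal pairs of a chiral spectrum all
have $d=1$, Yukawa couplings suffice. With only those couplings,
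Eq.~\eqref{eq:main} has no correction.

For $n\ll\Lambda$, and $M_X$ well below the heavy thresholds, the fermion and
gauge loops then give
\begin{equation}
\mathcal L_{\rm eff}=\frac{X}{8\pi n}\Big[\tfrac23\alpha_sN_g\,G^a_{\mu\nu}G^{a\mu\nu}
+\alpha\,b_\gamma F_{\mu\nu}F^{\mu\nu}\Big],
\label{eq:Leff}
\end{equation}
with
\begin{align}
N_g&=\sum_\rho T_c(\rho)\,N_\rho ,\qquad
K=\frac12\sum_\rho N_\rho\tr_\rho Q^2 ,\label{eq:NK}\\
b_\gamma&=\tfrac43K-14y^2-\tfrac72 .\label{eq:b}
\end{align}
Here $T_c(\rho)$ is the total color index of $\rho$, and the sums include both
$\rho$ and $\bar\rho$. A Dirac quark with mass proportional to $n$ adds $1$ to
$N_g$ and $3Q^2$ to $K$. Charged scalars add to $b_\gamma$ a term that depends
on the potential, and which we leave out.

\section{The diphoton signal}
\label{sec:diphoton}

Two consequences hold for all representations (App.~\ref{app:general}).

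\medskip\noindent\textbf{Result 3.} \emph{In every model, $N_g=3$ or
$N_g\ge6$. If charges are quantized as in the SM, so that color singlets have
integer charge, then}
\begin{equation}
b_\gamma\in\tfrac19+\tfrac49\,\mathbb Z .
\label{eq:quant}
\end{equation}

\medskip
The three VL quarks of Ref.~\cite{BMV} are therefore the least that the gauge
symmetry allows. Any other colored chiral content multiplies $\Gamma(X\to gg)$
by at least four. Moreover, the cancellation noticed in Ref.~\cite{Cao} is
never complete, since $|b_\gamma|\ge1/9$.

We now keep only ordinary charges: leptons with $Q=0,\pm1$, and color triplets
with $Q=2/3,-1/3$. This forces $y=1/2$. The anomaly-free chiral spectra then
depend on two integers (App.~\ref{app:ordinary}). They are the net number $p$
of quark multiplets $(\three,\three,0)$ and the net number $k$ of lepton
sextets $(\one,\mathbf 6,-\frac13)$.

\begin{table}[t]
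\centering
\begin{tabular}{r|cccccc}
\hline\hline
 & $p=-1$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
$k=2$ & 16\,(26) & 12\,(24) & 14\,(30) & & & \\
$1$ & 19\,(28) & 10\,(16) & 7\,(18) & 9\,(24) & 14\,(30) & \\
$0$ & \textbf{22}\,(30) & 13\,(18) & 6\,(12) & \textbf{2}\,(12) & 4\,(18) & 12\,(30)\\
$-1$ & & 23\,(30) & 16\,(24) & 9\,(18) & 5\,(18) & 9\,(28)\\
$-2$ & & & & 19\,(30) & 12\,(24) & 11\,(30)\\ \hline
$N_g$ & 6 & 3 & 3 & 3 & 3 & 6\\
\hline\hline
\end{tabular}
\caption{The value of $K$ for all asymptotically free chiral spectra with
ordinary charges. In parentheses is the $SU(3)_L$ index $I$ of the fermions,
in units of a triplet.}
\label{tab:all}
\end{table}

\medskip\noindent\textbf{Result 4.} \emph{With ordinary charges and two to five
scalar triplets, exactly 22 chiral spectra keep $SU(3)_L$ asymptotically free
at one loop. They are listed in Table~\ref{tab:all} and satisfy
$2\le K\le23$. Yukawa couplings to $\Phi$ give mass to all their new charged
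fermions if and only if $k=0$. In that case $K\le22$, with equality only for
$p=-1$.}

\medskip
Adding VL multiplets only worsens the running and leaves $K$ unchanged. The
bound $K\le23$ therefore holds for every asymptotically free theory in this
class. The minimum, at $(p,k)=(2,0)$, is the model of Ref.~\cite{BMV}. The
flipped model is $(0,1)$. The 1682 three-family models counted in
Ref.~\cite{Benavides} have $k=0$ and $0\le p\le3$. They thus fall into four
chiral classes, with $K\le13$.

The optimal model with $k=0$ consists of the left-handed fields
\begin{align}
&4\,q\,(\three,\threeS,\tfrac13),\qquad q'\,(\threeS,\threeS,0),\nonumber\\
&7\,u^c\,(\threeS,\one,-\tfrac23),\qquad 2\,d^c\,(\threeS,\one,\tfrac13),
\label{eq:best}\\
&9\,L\,(\one,\three,-\tfrac23),\quad 6\,L'\,(\one,\three,\tfrac13),\quad
12\,e^c\,(\one,\one,1).\nonumber
\end{align}
We add six gauge singlets $\nu^c$ to pair up the neutral states. With
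$\Phi\sim(\one,\three,\frac13)$, the couplings
\begin{equation}
q\,u^c\Phi,\quad \epsilon\,q\,q'\Phi^*,\quad L\,e^c\Phi^*,\quad
\epsilon\,LL'\Phi,\quad L'\nu^c\Phi^*
\label{eq:yuk}
\end{equation}
leave exactly three SM families massless. The heavy charged states are one
quark doublet, four up-type quarks, six lepton doublets and nine charged
leptons, so that
\begin{equation}
K=\tfrac53+\tfrac{16}3+6+9=22,\qquad N_g=6 .
\end{equation}
With the four scalar triplets of Ref.~\cite{BMV}, both non-abelian factors are
asymptotically free. The one-loop $U(1)_\cX$ coefficient is $80/3+7/9$.
Starting from $\alpha_\cX^{-1}\simeq85$ with all thresholds at 1 TeV, its
Landau pole lies near $3\times10^{11}$ GeV.

The resonance of Ref.~\cite{BMV} is not $X$, but the singlet $X'$ of a second
triplet with no VEV. We make the same assumptions as there: a common mass
$M_Q$, a universal coupling $c$ as in Eq.~\eqref{eq:pheno}, and no scalar
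mixing. Concretely, the Yukawa matrices of the second triplet are proportional
to those of Eq.~\eqref{eq:yuk}. The loop function then factors out.
Consequently $\Gamma_{\gamma\gamma}$ is $(22/2)^2=121$ times its value in
Ref.~\cite{BMV}, and $\Gamma_{gg}$ is four times as large. The electroweak
channels lower ${\rm BR}_{gg}$ to about $0.86$ (App.~\ref{app:width}). Hence,
at equal $c$ and $M_Q$,
\begin{equation}
\frac{\sigma(pp\to X'\to\gamma\gamma)\big|_{(-1,0)}}
{\sigma(pp\to X'\to\gamma\gamma)\big|_{(2,0)}}\simeq 104 .
\end{equation}
A signal that required $c\simeq4$--$5$ now requires $c\simeq0.4$--$0.5$,
without exotic charges and without any charged fermion that is vector-like
under the 3-3-1 group.

Finally we return to the symmetry-breaking scalar. Table~\ref{tab:all} gives
$-13/3\le b_\gamma\le71/3$. For $M_X=750$ GeV at 13 TeV, and whatever the
other decay channels, the couplings of Eq.~\eqref{eq:Leff} give at leading
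order
\begin{equation}
\sigma(gg\to X\to\gamma\gamma)\lesssim1.6\ {\rm fb}\,
\Big(\frac{1\ {\rm TeV}}{M_{Z'}}\Big)^2 .
\label{eq:bound}
\end{equation}
For $M_{Z'}=5$ TeV, which is typical of the dilepton
limits~\cite{Benavides}, this is below $0.07$ fb. The negative conclusion of
Ref.~\cite{BMV} about this scalar thus extends to all 22 spectra.

\section{Discussion and conclusions}

We have shown that the origin of diphoton couplings in 3-3-1 symmetry is a
general and calculable property. Equation~\eqref{eq:class} lists the possible
theories, and Eq.~\eqref{eq:N} turns each of them into a prediction for the
symmetry-breaking scalar. With ordinary charges and asymptotic freedom the
possibilities are finite, and the fermionic amplitude can exceed that of the
original model by an order of magnitude.

The scope of these statements should be kept in mind. The couplings are
one-loop quantities for generic coefficients. An extra symmetry that forbids
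the leading operators can raise the exponents, though it cannot lower them.
Messengers as light as $n$, independent VEVs in larger representations, and
charged scalars all give model-dependent corrections. We have not fitted the
SM flavor structure in the model of Eq.~\eqref{eq:best}.

\appendix

\section{$X\to\gamma\gamma$ width}
\label{app:width}

We use the low-energy theorem in the following form~\cite{LET}. Consider a
heavy field of mass $m(n)$ and index $T$ under an unbroken gauge factor with
coupling $\alpha_i$. It generates
\begin{equation}
\frac{\alpha_i}{8\pi}\,\eta\,T\,\frac{d\ln m}{d\ln n}\,\frac Xn\,
F^a_{\mu\nu}F^{a\mu\nu}.
\end{equation}
Here $\eta=4/3$ for a Dirac fermion, $2/3$ for a Majorana fermion, $1/3$ for a
complex scalar, and $-7$ for a complex gauge boson with its Goldstone mode.
Summing over the singular values of $M_\rho$ gives $d\ln P_\rho/d\ln n$. The
heavy gauge doublet has mass $g_2n/2$ and charges $y\pm\frac12$. This gives
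Eqs.~\eqref{eq:Leff}--\eqref{eq:b}, and the widths
\begin{equation}
\Gamma_{gg}=\frac{\alpha_s^2N_g^2M_X^3}{72\pi^3n^2},\qquad
\Gamma_{\gamma\gamma}=\frac{\alpha^2b_\gamma^2M_X^3}{256\pi^3n^2}.
\end{equation}

For a narrow resonance,
\begin{equation}
\sigma=\frac{C_{gg}}{M_Xs}\,{\rm BR}_{gg}\,\Gamma_{\gamma\gamma},
\end{equation}
with $C_{gg}=2137$ for $M_X=750$ GeV and $\sqrt s=13$ TeV~\cite{Franceschini}.
Taking ${\rm BR}_{gg}\le1$, $|b_\gamma|\le71/3$ and $\alpha=1/137$ gives
$\sigma\lesssim10.4\,{\rm fb}\,({\rm TeV}/n)^2$. For $y=1/2$ one has
$M_{Z'}=g_2n\,c_W/\sqrt{3-4s_W^2}\simeq0.395\,n$, and Eq.~\eqref{eq:bound}
follows.

Only fermions contribute for $X'$. Neglecting $m_W$ and $m_Z$,
\begin{equation}
\frac{\Gamma_{\rm EW}}{\Gamma_{gg}}=
\frac{3\alpha_2^2K_2^2+\alpha_Y^2K_Y^2}{2\alpha_s^2N_g^2},
\end{equation}
where $K_2$ and $K_Y$ are the sums of $T_3^2$ and $Y^2$ over the heavy Dirac
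fermions. The model of Eq.~\eqref{eq:best} has $K_2=9/2$ and $K_Y=35/2$. With
$(\alpha_s,\alpha_2,\alpha_Y)=(0.091,0.033,0.0104)$ the ratio is $0.17$. For
Ref.~\cite{BMV} it is $0.003$.

\section{Fermion spectrum}
\label{app:spectrum}

We prove Result 1. Restriction to the SM group sets $x_3=1$, so
$\Delta=\chi(R)-\chi(R_0)$ must vanish there. Write
\begin{equation}
\Delta=\sum_{C,\ 0\le\theta<1}\operatorname{ch}C\ (x_1x_2x_3)^\theta\,
\Delta_{C,\theta}(x),
\end{equation}
where $C$ runs over color representations and $\Delta_{C,\theta}$ is a
symmetric Laurent polynomial with integer coefficients.

Terms with different $(C,\theta)$ remain linearly independent at $x_3=1$. Each
$\Delta_{C,\theta}$ is therefore divisible by $x_3-1$, and by symmetry it is
divisible by $\prod_i(x_i-1)$. The quotient is again symmetric with integer
coefficients, so it is an integer combination of characters. Hence
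$\Delta=ES$, with $S$ unique. Since $\Delta$ and $E$ are odd under
conjugation, $S$ is even.

Conversely, for even $S$ the right side of Eq.~\eqref{eq:class} is odd and has
the correct restriction. An odd combination has zero coefficient on
self-conjugate irreducible representations and opposite coefficients on
conjugate ones. Its positive terms define the chiral spectrum.

For the anomalies, let $t$ be an element of the full Cartan subalgebra, with
$x_i=e^{t_i}$. Then
\begin{equation}
\chi(R)=2\tr_Rt+\tfrac13\tr_Rt^3+O(t^5).
\end{equation}
The local anomalies vanish exactly when these two terms do, as they do for
$R_0$. Since $S$ is even,
\begin{equation}
ES=(\dim S)\,t_1t_2t_3+O(t^5).
\end{equation}
The only condition is thus $\dim S=0$. On $su(3)_L$ one has
$t_1t_2t_3=\frac13\sum_it_i^3$, so $\dim S$ is the cubic anomaly in units of a
triplet.

\section{Fermion masses}
\label{app:masses}

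We prove Result 2.

\emph{Lower bound.} Tensoring with $\three$ or $\threeS$ changes one entry of
a highest weight by one unit. An invariant that couples $r$ to $s$ therefore
needs at least $d(\lambda_r,\lambda_s^*)$ factors of $\Phi$ or $\Phi^\dagger$.
Each term of a maximal minor of $M_\rho$ corresponds to a pairing, so it
vanishes at least to order $N_\rho$. By the Cauchy--Binet formula,
\begin{equation}
P_\rho^2=\sum|\text{maximal minors of }M_\rho|^2 .
\end{equation}
This polynomial is even in $n$, because $\Phi\to-\Phi$ is a gauge
transformation. Equation~\eqref{eq:main} thus holds as soon as one maximal
minor has a nonzero $n^{N_\rho}$ term.

That term is a polynomial in the coefficients of $\mathcal M$. It suffices to
show, for each $\rho$, that this polynomial is not identically zero. The
difficulty is that the entries are Clebsch--Gordan coefficients, which might
vanish or cancel each other.

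\emph{One step.} We use the orthonormal Gelfand--Tsetlin basis
$|\lambda;\mu,m\rangle$, with $\mu$ obeying Eq.~\eqref{eq:branch} and
$\mu_1\ge m\ge\mu_2$. Its weight is $w=(m,\,|\mu|-m,\,|\lambda|-|\mu|)$. In
this basis the simple-root generators have nonnegative matrix elements. In
particular, $E_{32}$ maps $(\mu,m)$ to $(\mu-e_j,m)$, $j=1,2$, with a strictly
positive coefficient whenever that state exists~\cite{GT}. Here $e_j$ is a
unit vector.

Let $\lambda'=\lambda+e_i$ be a highest weight, and let
$T(\Phi)=\sum_l\Phi_lT_l$ be the nonzero covariant map from $\lambda$ to
$\lambda'$. It satisfies $[E_{jl},T_h]=\delta_{lh}T_j$. Thus $T_3\ne0$, and
$T_3$ commutes with $u(2)$ and with $E_{32}$. Commutation with $u(2)$ gives
\begin{equation}
T_3|\lambda;\mu,m\rangle=\kappa(\mu)\,|\lambda';\mu,m\rangle .
\end{equation}
Commutation with $E_{32}$ shows that $\kappa(\mu-e_j)$ is a positive multiple
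of $\kappa(\mu)$, whenever both labels occur in both representations. These
common labels form a rectangle, which is connected. After one overall
rephasing, therefore, $\kappa(\mu)>0$ on all of them. The adjoint
$T(\Phi)^\dagger$ gives the reverse step with the same property.

\emph{Minimal operators.} Suppose $r\supset\rho$ and $s\supset\bar\rho$ for
some $\rho$. Join $\lambda_r$ to $\lambda_s^*$ by
$d=d(\lambda_r,\lambda_s^*)$ unit steps, changing each entry monotonically.
For fixed $\mu$, Eq.~\eqref{eq:branch} defines a product of intervals in
$\lambda$. Every weight on the path thus contains every $\mu$ shared by the
two ends. With $T^{(j)}$ the map of step $j$, the invariant
\begin{equation}
g_{rs}\,\big\langle\psi_s,\ T^{(d)}\cdots T^{(1)}\psi_r\big\rangle
\label{eq:op}
\end{equation}
gives a nonzero entry proportional to $g_{rs}n^d$ in each block that links $r$
and $s$. The bracket is the invariant pairing of a multiplet with its
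conjugate. We include one such operator for each unordered pair $\{r,s\}$,
allowing $r=s$.

\emph{Signs.} The same $g_{rs}$ appears in both entries $(r,s)$ and $(s,r)$ of
$M_\rho$ if $r$ and $s$ each contain both $\rho$ and $\bar\rho$. In that case
the color representation is self-conjugate and its pairing is symmetric. Also,
$\lambda_r$ contains $\mu$ and $\mu^*=(-\mu_2,-\mu_1)$, so its entries are all
integers or all half-odd integers. By Eq.~\eqref{eq:branch} it contains
$(|\lambda_2|,-|\lambda_2|)$ as well. For half-odd entries this multiplet is
pseudo-real, which we have excluded. The weights are therefore integers.

Dualizing a representation replaces each generator by minus its transpose.
Multiplying the dual basis by $(-1)^{w_1-w_3}$ restores the positivity of the
simple-root generators. Up to a constant, the invariant pairing is thus
diagonal between $(\mu,m)$ and $(\mu^*,-m)$, with sign $(-1)^{w_1-w_3}$.

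The two entries come from the states $(\mu,m)$ and $(\mu^*,-m)$ of
$\lambda_s^*$. Their signs differ by $(-1)^{2(m+|\mu|)}=1$. Since all
$\kappa$ are positive, the entries are positive multiples of each other. For
$r=s$ the two contributions add, so the diagonal entry is nonzero.

\emph{No cancellation.} Take an optimal pairing and the maximal minor on its
rows and columns. Consider the monomial $\prod g_{rs}$ of this pairing. Drawn
as arrows $r\to s$, the pairing is a disjoint union of paths and cycles.

Any other term of the minor with the same monomial orients the same graph,
with the same rows and columns. It must agree on the paths, and can only
reverse some cycles. A reversal changes the permutation by the square of a
cycle, which is even. By the previous step, it also multiplies the product of
entries by a positive number. All these terms have the same phase, so the
$n^{N_\rho}$ coefficient is a nonzero polynomial. There are finitely many
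$\rho$, so generic coefficients work for all of them at once.

\emph{Dependence on the chiral spectrum.} Adding a conjugate pair or a
self-conjugate multiplet to $R$ adds the same points to $A_\rho$ and $B_\rho$.
Consider one such point $z$. The cost cannot rise, since its two copies can be
paired at no cost.

Nor can the cost fall. If the copies are paired with $u$ and $v$, we use
instead $z$--$z$ and $u$--$v$, which costs no more by the triangle inequality.
If one copy is unpaired, we pair it with the other and release the former
partner. Deleting $z$--$z$ then gives a pairing of the original lists.

\emph{Renormalizable completion.} For each operator \eqref{eq:op} with
$d\ge2$, add messengers $F_j,\bar F_j$ at the intermediate weights, as in the
Froggatt--Nielsen mechanism~\cite{FN}. With $F_0=\psi_r$, take
\begin{equation}
\sum_{j=1}^{d-1}\bar F_j\big(\Lambda F_j+T^{(j)}F_{j-1}\big)
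+g\,\langle\psi_s,T^{(d)}F_{d-1}\rangle .
\end{equation}
Eliminating the messengers gives exactly Eq.~\eqref{eq:op}, with
$g_{rs}=g/(-\Lambda)^{d-1}$. Their Dirac mass matrix is triangular, with a
determinant independent of $n$. By the Schur complement formula, the minor
found above is a constant times a maximal minor of the enlarged block. The
enlarged theory has the same $N_\rho$, so it satisfies Eq.~\eqref{eq:main}.

\section{General constraints on the couplings}
\label{app:general}

We prove Result 3. We may take $R$ to be its own chiral spectrum. The lists
$A_\rho$ and $B_\rho$ then have no common point, and every pair costs at least
$1$.

Let $D$ be the total $SU(3)_L$ dimension of the multiplets in the color
$\three$. All their components are paired except three quark doublets, so
color triplets and antitriplets contribute at least $D-6$ to $N_g$. If
$D\ge12$, then $N_g\ge6$.

Suppose $D<12$. The three quark doublets lie in three different multiplets.
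These must be three-dimensional, and every other color-$\three$ multiplet must
be an $SU(3)_L$ singlet. No doublet is left over to pair with one in the color
$\threeS$. Every non-singlet of $SU(3)_L$ contains a doublet, so all
color-$\threeS$ multiplets are singlets. A color-$\three$ singlet could then
pair only with its own conjugate, which is absent. What remains is three third
components, each paired with a singlet at distance $1$. The contribution is
exactly $3$.

Now suppose there are multiplets in a larger color representation, whose index
is at least $5/2$. All their components are paired. They cannot all be
$SU(3)_L$ singlets, for the same reason as above, so they add at least $15/2$.
This proves that $N_g=3$ or $N_g\ge6$.

For Eq.~\eqref{eq:quant}, charges within a multiplet differ by integers, so
$h=y-\frac12$ is an integer. A color representation with nonzero triality has
$3Q\in\mathbb Z$ and dimension divisible by $3$. For zero triality,
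$Q\in\mathbb Z$. Thus $3\tr_\rho Q^2$ is an integer. The factor $\frac12$ in
Eq.~\eqref{eq:NK} cancels, because complex $\rho$ come in pairs and real ones
have their charges in opposite pairs. Hence $3K\in\mathbb Z$, and
\begin{equation}
9b_\gamma=4(3K)-126\,h(h+1)-63\equiv1\pmod 4 .
\end{equation}

\section{Models with ordinary charges}
\label{app:ordinary}

We prove Result 4. A multiplet containing a quark doublet has charges that
differ by $y+\frac12$, so ordinary charges require $y=\frac12$. Then $Q=w_1$,
and the charges in $\lambda$ run from $\lambda_3$ to $\lambda_1$. Up to
conjugation, the allowed complex multiplets and their net multiplicities are
\begin{equation*}
\begin{array}{cc|cc}
\text{quarks}& &\text{leptons}& \\ \hline
(\frac23,-\frac13,-\frac13)&p&(0,-1,-1)&\ell_1\\[2pt]
(\frac23,\frac23,-\frac13)&p'&(0,0,-1)&\ell_2\\[2pt]
(\frac23,\frac23,\frac23)&-3-p'&(1,-1,-1)&k\\[2pt]
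(-\frac13,-\frac13,-\frac13)&-3-p&(-1,-1,-1)&\ell_0
\end{array}
\end{equation*}
A negative number stands for the conjugate multiplet. SM chirality fixes the
quark singlets as shown, and requires $p+p'=3$, $\ell_1+\ell_2+k=3$ and
$\ell_0+\ell_1+k=-3$. By Result 1, the only further condition is
$3(p-p')+\ell_1-\ell_2+7k=0$. The solution is
\begin{align}
\ell_1&=6-3p-4k,\nonumber\\
\ell_2&=3(p+k-1),\qquad \ell_0=3(p+k-3).
\end{align}

With $N_s$ scalar triplets, $SU(3)_L$ is asymptotically free if
$11-I/3-N_s/6>0$, where
\begin{equation}
I=3(|p|+|p'|)+|\ell_1|+|\ell_2|+5|k| .
\end{equation}
The index $I$ is even, so for $2\le N_s\le5$ the condition is $I\le30$.

If $p\le-2$ or $p\ge5$, the quarks contribute at least $21$, which forces
$|k|\le1$. But then $|\ell_1|+|\ell_2|\ge14$, which is too large. For each of
the six remaining values of $p$, $I$ is convex in $k$. It takes the values
shown in Table~\ref{tab:all}, and equals $36$ or $42$ at the next value of $k$
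on either side. The table is therefore complete. All its entries have at most
12 quark flavors, so QCD is asymptotically free as well.

It remains to solve the matching problems. Write $z^\pm=\max(\pm z,0)$. Each
SM quark representation occurs at two weights a unit distance apart. For the
doublet and the two singlets this gives
\begin{align}
N_q&=p^-+p'^-,\nonumber\\
N_u&=p'^++(3+p')^-,\qquad N_d=p^++(3+p)^- .
\end{align}

The lepton doublet and the charged singlet each occur at three weights, with
successive distances $1,1$ and end-to-end distance $2$. Let the net
multiplicities be $(u,v,w)$, with $v$ in the middle and $u+v+w=3$. Every
negative unit must be paired, at a cost of at least $1$. An end unit costs $2$
only when the positive units in the middle have run out. The minimum is
therefore
\begin{equation}
f(u,v,w)=u^-+v^-+w^-+(u^-+w^--v^+)^+ ,
\end{equation}
and
\begin{equation}
N_L=f(\ell_2,\ell_1,k),\qquad N_e=f(-\ell_0,-\ell_1,-k).
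\end{equation}

The last charged representation is the real isotriplet $\mu=(1,-1)$. It pairs
$(1,-1,-1)$ with $(1,1,-1)$ at distance $2$, for a total cost $2|k|$. Thus
Yukawa couplings alone do not suffice if $k\neq0$, while for $k=0$ all optimal
pairs have $d=1$. Equation~\eqref{eq:NK} now gives
\begin{align}
N_g&=2N_q+N_u+N_d,\nonumber\\
K&=\tfrac13(5N_q+4N_u+N_d)+N_L+N_e+2|k| ,
\end{align}
from which Table~\ref{tab:all} follows. For example, $(p,k)=(0,-1)$ has
$(\ell_0,\ell_1,\ell_2)=(-12,10,-6)$ and $K=4+7+10+2=23$.

\end{document}
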